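# Enhanced discovery potential of a long-lived partner of inelastic dark matter at MATHUSLA40 in $U(1)_{R_3}$ extensions of the standard model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the long-lived heavier state $P$ of thermal inelastic scalar dark matter (DM) whose mediator $Z'$ couples to the right-handed fermions of the third generation. Okada and Seto found production cross sections of 12.9 fb and 0.89 fb at the 14 TeV LHC for $m_{Z'}=351$ GeV and 850 GeV. At the same masses and under the same ditau bound, we obtain 278 fb and 93 fb with the observed relic abundance by raising the $U(1)_{R_3}$ charge of the DM field. These are gains of about 20 and 100, and the ditau rates decrease. With the original Lagrangian unchanged, we obtain a gain of 7. Loop-induced visible decays give $c\tau\sim100$ m without tuning the mass splitting to the ditau threshold. We also derive two-sided analytic bounds on the acceptance of the present 40 m MATHUSLA design, at leading order and for a Gaussian $Z'$ rapidity distribution. The two earlier benchmarks give at most 16 and 1.2 decays, whereas their higher-charge counterparts give at least 130 and 53.

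## I. Introduction

Dark matter calls for particles beyond the standard model (SM), and such particles may have been missed at the LHC because they decay far from the collision point. MATHUSLA was proposed to find long-lived particles (LLPs) with decay lengths of order 100 m [1]. Its footprint has since been reduced from $(200\ {\rm m})^2$ to $(40\ {\rm m})^2$ [2]. A signal in this design, MATHUSLA40, needs a much larger production rate.

Inelastic DM [3] provides a natural LLP. Its ground state evades direct detection, its abundance is set by coannihilation [4], and its slightly heavier partner decays slowly. Collider studies have mostly treated light DM with a dark photon mediator [5–8]. DM of 100–700 GeV with splittings of 5–15% was studied in Ref. [9]. Recent interpretations of the LUX-ZEPLIN high-energy event, such as Ref. [10], involve splittings too small for a visible decay.

The closest work is that of Okada and Seto [11], and we know of no later improvement on it. In their model a complex scalar of unit charge under a third-generation symmetry $U(1)_{R_3}$ splits into the DM state $S$ and a partner $P$. The partner is produced by $pp\to Z'\to SP$. They assessed the discovery prospect by comparing the cross section with a threshold of 0.6 fb, taken from a study of the earlier, larger detector.

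The rate in Ref. [11] is small for a specific reason. The ditau bound limits the gauge coupling, so coannihilation must be resonant. This places $Z'\to SP$ near its $p$-wave threshold, with a branching ratio below 2%. We remove the suppression in two ways. One keeps the Lagrangian and fixes the abundance through the Higgs resonance, as for singlet DM [12]. The other raises the DM charge, which gives the coupling hierarchy familiar from dark photon models [5,6]. Both mechanisms are known. Our contributions are the resulting benchmarks, the decay rate of $P$ below the ditau threshold in this model, and the bounds on the yield.

Section II defines the model and gives the decay rates. Section III finds benchmarks with the observed abundance, Sec. IV bounds their yields, and Sec. V summarizes. All our numbers are evaluations of the displayed formulas, with production normalized to Ref. [11]. No simulation is used.

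## II. The Model

The charges are listed in Table I. They are those of the case $x_H=-2$ of Ref. [11], except that the charge $q$ of $\phi_1$ is a free positive integer. Since $\phi_1$ is a scalar, anomaly cancellation is unaffected. A parity $\phi_1\to-\phi_1$ stabilizes the DM.

| Field | $t_R$ | $b_R$ | $\tau_R$ | $N_R^3$ | other SM fields | $\phi_1$ | $\phi_2$ |
|---|---|---|---|---|---|---|---|
| $U(1)_{R_3}$ | $-1$ | $+1$ | $+1$ | $-1$ | $0$ | $q$ | $+2$ |

*Table I. Charges. The right-handed neutrino $N_R^3$ and the scalars $\phi_{1,2}$ are SM singlets.*

As in Ref. [11], we neglect mixing between the Higgs bosons and leave the origin of the third-generation Yukawa couplings to an ultraviolet completion. We also adopt its two conditions on gauge boson mixing: the $Z$–$Z'$ mass mixing is negligible, and the kinetic mixing vanishes at the scale $m_P$. We impose the latter in the five-flavor theory. We take $N_R^3$ too heavy to appear in $Z'$ decays.

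### A. Dark matter mass and interactions

The relevant terms of the potential are

$$
V\supset\lambda_4|\phi_1|^2|\Phi|^2-\left[c_q\,\phi_1^2(\phi_2^\dagger)^q+{\rm h.c.}\right],\tag{1}
$$

where $\Phi$ is the SM doublet. For $q=1$ the second term is the trilinear coupling of Ref. [11]. Appendix A generates it from renormalizable interactions for $q=11$, the other value we use.

With $\phi_1=(S+iP)/\sqrt2$, the splitting is $m_P^2-m_S^2=4c_q\langle\phi_2\rangle^q$. The gauge interaction, with coupling $g$, is

$$
\mathcal L=qg\,Z'^\mu(P\partial_\mu S-S\partial_\mu P).\tag{2}
$$

We write

$$
M=m_{Z'},\qquad \bar m=\frac{m_S+m_P}{2},\qquad \Delta=m_P-m_S,\qquad G=\frac{qg^2}{M^2}.
$$

For a GeV-scale splitting, halo DM cannot upscatter on nuclei.

### B. The decay width of the $Z'$ boson

In units of $\Gamma(Z'\to\tau\tau)=g^2M/24\pi$, the widths into SM fermions and into $SP$ are $C\equiv C(M^2)$ and $R$, where

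$$
C(s)=4+3\left(1-\frac{m_t^2}{s}\right)\sqrt{1-\frac{4m_t^2}{s}}\;\theta(s-4m_t^2),\qquad R=\frac{q^2}{2}\beta^3(M^2),\tag{3}
$$

and $\beta^2(s)=(1-4\bar m^2/s)(1-\Delta^2/s)$. For $m_t=173$ GeV, $C=4.38$ at $M=351$ GeV and $C=6.63$ at $M=850$ GeV.

The $Z'$ is produced by $b\bar b$ fusion with a cross section $g^2\hat\sigma(M)$. In the narrow width approximation,

$$
\sigma_{\tau\tau}=\frac{g^2\hat\sigma}{C+R},\qquad \sigma_{SP}=R\,\sigma_{\tau\tau}.\tag{4}
$$

Raising $R$ therefore increases the signal and decreases the ditau rate. The benchmarks of Ref. [11] have $R=0.070$ and $0.090$. For $q=1$, no choice of masses gives more than $R=1/2$.

### C. Decay of $P$

At low energy the current in Eq. (2) couples with strength $G$ to

$$
J^\mu=\bar\tau_R\gamma^\mu\tau_R+\epsilon_VJ^\mu_{\rm em}+\epsilon_A\sum_{f=u,d,s}\bar f\gamma^\mu\gamma_5f.\tag{5}
$$

Only the first term was kept in Ref. [11]. The other two arise from loops, and their signs will not matter.

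The vector term is the kinetic mixing [13] regenerated below the scale $m_P$. A fermion with electric charge $Q_f$ and vector charge $c_V^f$ contributes $(\alpha/3\pi)N_cQ_fc_V^f\ln(m_P^2/m_f^2)$. Both $\tau$ and $b$ have $N_cQ_fc_V^f=-1/2$, so

$$
|\epsilon_V|=\frac{\alpha}{3\pi}\ln\frac{m_P^2}{m_\tau m_b}.\tag{6}
$$

We use $\alpha=1/137$, $m_\tau=1.7769$ GeV and $m_b=4.2$ GeV.

The axial term appears because the axial charges $\mp1/2$ of $t$ and $b$ no longer cancel between $m_b$ and $m_t$. The same effect is known for the weak neutral current [14]. The $b$ axial current mixes into the flavor singlet current at the rate $(\alpha_s/\pi)^2$ per unit of $\ln\mu$. Integrating with $d\alpha_s/d\ln\mu=-23\alpha_s^2/6\pi$ gives

$$
|\epsilon_A|=\frac{3}{23\pi}\left[\alpha_s(m_b)-\alpha_s(m_t)\right]\simeq4.6\times10^{-3},\tag{7}
$$

for $\alpha_s(m_b)=0.22$ and $\alpha_s(m_t)=0.11$.

Appendix B derives the corresponding widths:

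$$
\Gamma_{\rm loop}\simeq\frac{G^2\Delta^5}{60\pi^3}\left(\frac{\bar m}{m_P}\right)^3\left(4.3\,\epsilon_V^2+9\,\epsilon_A^2\right),\tag{8}
$$

$$
\Gamma_{\tau\tau}\simeq\frac{G^2\Delta\,(\Delta^2-4m_\tau^2)^2}{512\pi^2}\left(\frac{\bar m}{m_P}\right)^3\qquad(0<\Delta-2m_\tau\ll m_\tau).\tag{9}
$$

Electrons and muons supply about 2 of the coefficient 4.3. The rest of Eq. (8) is hadronic and is estimated by quark–hadron duality, which we use for $\Delta\gtrsim1.5$ GeV. Section IV shows that the yield is insensitive to this estimate.

Equation (5) contains no neutrino current, so $P$ decays to charged leptons and hadrons even for $\Delta<2m_\tau$. This relies on the condition on mass mixing. A residual term $\kappa\,(J_3^\mu-\sin^2\theta_WJ^\mu_{\rm em})$ is negligible for $|\kappa|\lesssim10^{-3}$. The top loop alone gives $\kappa\sim3y_t^2/8\pi^2\sim0.03$, so a cancellation is needed. A more precise one is already assumed in Ref. [11].

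## III. Dark matter and LHC constraints

### A. Thermal relic abundance

The process $S\tau\leftrightarrow P\tau$ has a rate of order $G^2T^5$, far above the Hubble rate at freeze-out for all our benchmarks. We can therefore use the standard coannihilation formulas [4,15]:

$$
\Omega h^2=\frac{1.04\times10^9\ {\rm GeV}^{-1}}{\sqrt{g_*}M_{\rm Pl}\,I},\qquad I=\int_{x_f}^\infty\frac{\langle\sigma_{\rm eff}v\rangle}{x^2}dx,\qquad x_f=\ln\frac{0.038\,g_{\rm eff}M_{\rm Pl}\bar m\langle\sigma_{\rm eff}v\rangle}{\sqrt{g_*x_f}}.\tag{10}
$$

Here $x=\bar m/T$, $g_{\rm eff}\simeq2$, $\sqrt{g_*}=9.1$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV. The observed $\Omega h^2=0.12$ corresponds to $I=7.8\times10^{-11}\ {\rm GeV}^{-2}$.

**Gauge coannihilation.** The Breit–Wigner formula with the widths (3) gives

$$
\sigma(SP\to f\bar f)=\frac{q^2g^4C(s)\beta(s)\,s}{24\pi D(s)},\qquad D(s)=(s-M^2)^2+M^2\Gamma_{Z'}^2,\tag{11}
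$$

up to terms of order $\Delta^2/\bar m^2$. In terms of the equilibrium densities,

$$
\langle\sigma_{\rm eff}v\rangle=\frac{2}{(n_S+n_P)^2}\,\frac{T}{32\pi^4}\int ds\,\beta^2s^{3/2}\sigma\,K_1(\sqrt s/T).
$$

Setting $\sqrt s=2\bar m(1+w)$ and expanding the Bessel functions for large $x$, we find

$$
\langle\sigma_{\rm eff}v\rangle=F(x)\,\frac{2q^2g^4\bar m^2x^{3/2}}{3\pi^{3/2}}\int_0^\infty dw\,\frac{C(s)\,[w(2+w)]^{3/2}(1+w)^{5/2}}{D(s)}\,e^{-2xw},\tag{12}
$$

where $F^{-1}=[1+57/(16x)]\cosh^2(x\Delta/2\bar m)$.

The integral receives contributions from the threshold and from the pole at $w_0=M/2\bar m-1$. Near threshold we hold $C(s)$ fixed and expand to second order in $w$. At the pole we replace $1/D$ by $\pi\delta(s-M^2)/M\Gamma_{Z'}$. This gives

$$
\langle\sigma_{\rm eff}v\rangle\simeq F(x)\left[\frac{\sigma_0}{x}\left(1+\frac{5a_1}{4x}+\frac{35a_2}{16x^2}\right)+\sigma_R\,x^{3/2}e^{-2w_0x}\right],\tag{13}
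$$

with

$$
\sigma_0=\frac{q^2g^4\bar m^2C(4\bar m^2)}{4\pi(M^2-4\bar m^2)^2},\qquad \sigma_R=\frac{4\sqrt\pi\,g^2}{M^2}\,\frac{CR}{C+R}\,(1+w_0)^{9/2},
$$

$$
a_1=\frac{13}{4}+4\xi,\qquad a_2=\frac{123}{32}+15\xi+12\xi^2,\qquad \xi=\frac{4\bar m^2}{M^2-4\bar m^2}.
$$

As a check, the pole term equals the detailed-balance expression $2n_{Z'}\Gamma(Z'\to SP)\,{\rm Br}(Z'\to{\rm SM})/(n_S+n_P)^2$ at large $x$.

We now integrate over $x$, evaluating the slowly varying $F$ at the typical $x$ of each term:

$$
I\simeq F\!\left(\tfrac32x_f\right)\frac{\sigma_0}{2x_f^2}\left(1+\frac{5a_1}{6x_f}+\frac{35a_2}{32x_f^2}\right)+F(x_f)\,\sigma_R\sqrt{\frac{\pi}{2w_0}}\,{\rm erfc}\sqrt{2w_0x_f}.\tag{14}
$$

We expect Eqs. (10) and (14) to be accurate to about 10%.

**Higgs resonance.** For $m_S$ slightly below $m_h/2$, the coupling $\lambda_4$ can set the abundance instead. Detailed balance gives

$$
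\langle\sigma_{\rm eff}v\rangle\simeq\frac{2n_h\Gamma(h\to SS)}{(n_S+n_P)^2},\qquad \Gamma(h\to SS)=\frac{\lambda_4^2v^2}{32\pi m_h}\sqrt{1-\frac{4m_S^2}{m_h^2}},
$$

with $v=246$ GeV and $m_h=125$ GeV. We use $m_S$ in place of $\bar m$ in Eq. (10), with $g_{\rm eff}=1+n_P/n_S$. The result has the form of the pole term in Eq. (13), with

$$
w_0=\frac{m_h}{2m_S}-1,\qquad \sigma_R=128\pi^{3/2}(1+w_0)^{9/2}\frac{\Gamma(h\to SS)}{m_h^3},\qquad F^{-1}=\left(1+\frac{57}{16x}\right)g_{\rm eff}^2.\tag{15}
$$

### B. Benchmark points

We keep the two $Z'$ masses of Ref. [11], whose benchmarks we call BP1 and BP2. The parton luminosity then cancels in every comparison. Inserting their ditau cross sections in Eq. (4) gives, at 13 TeV,

$$
\hat\sigma(351\ {\rm GeV})=68.6\ {\rm pb},\qquad \hat\sigma(850\ {\rm GeV})=1.31\ {\rm pb}.
$$

Their 14 TeV cross sections are larger by factors of 1.19 and 1.27. The CMS bounds [16] quoted there are $\sigma_{\tau\tau}<203$ fb and $8.24$ fb, respectively.

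Table II defines three new points and lists their cross sections from Eq. (4).

| | $q$ | $g$ | $M$ | $m_S$ | $\Delta$ | $R$ | $\sigma_{\tau\tau}$ (13 TeV) | $\sigma_{SP}$ (13 TeV) | $\sigma_{SP}$ (14 TeV) | gain |
|---|---|---|---|---|---|---|---|---|---|---|
| BP1 [11] | 1 | 0.1 | 351 | 150 | – | 0.070 | 154 | 10.8 | 12.9 | – |
| BP2 [11] | 1 | 0.2 | 850 | 351 | – | 0.090 | 7.78 | 0.697 | 0.888 | – |
| BP3 | 1 | 0.115 | 351 | 61 | 3.65 | 0.407 | 189 | 77 | 92 | 7.1 |
| BP4 | 11 | 0.07 | 351 | 146 | 2.0 | 9.86 | 23.6 | 233 | 278 | 22 |
| BP5 | 11 | 0.26 | 850 | 254.2 | 1.6 | 31.0 | 2.35 | 73 | 93 | 104 |

*Table II. Benchmarks, with masses in GeV and cross sections in fb. The gain is relative to the benchmark of Ref. [11] with the same $M$.*

**BP3** uses the unmodified model. For $\lambda_4=6\times10^{-4}$, Eq. (15) gives $w_0=0.0246$, $\sigma_R=1.54\times10^{-10}\ {\rm GeV}^{-2}$, $x_f=21.6$ and $F(x_f)=0.51$. This $F$ increases with $x$, so the pole term of Eq. (14) is a lower bound on $I$. It gives $I\geq9.0\times10^{-11}\ {\rm GeV}^{-2}$, or $\Omega h^2<0.11$. At $\lambda_4=0$ the DM is overabundant by orders of magnitude. By continuity, $\Omega h^2=0.12$ for some $\lambda_4<6\times10^{-4}$.

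The elastic cross section [12] is then

$$
\sigma_{\rm SI}=\frac{\lambda_4^2f_N^2m_N^4}{4\pi m_h^4(m_S+m_N)^2}<9\times10^{-49}\ {\rm cm}^2\qquad(f_N=0.3).
$$

This is below $2.2\times10^{-48}\ {\rm cm}^2$, the strongest limit of Ref. [17] at any mass. The invisible Higgs branching ratio is below $10^{-4}$. BP3 reaches 76% of the ceiling $\sigma_{SP}<\tfrac12\times203$ fb implied by Eq. (4), so little further gain is possible at this mass with $q=1$.

**BP4 and BP5** have negligible $\lambda_4$ and freeze out by gauge coannihilation. Table III gives the intermediate quantities. BP5 needs no resonance. Its dark coupling is sizable, $(qg)^2/4\pi=0.65$, but the $Z'$ remains narrow, with $\Gamma_{Z'}/M=3.4\%$.

| | $\bar m$ [GeV] | $\xi$ | $w_0$ | $\sigma_0$ | $\sigma_R$ | $x_f$ | $I$ (threshold + pole) | $\Omega h^2$ |
|---|---|---|---|---|---|---|---|---|
| BP4 | 147 | 2.35 | 0.1939 | $1.48\times10^{-8}$ | $1.90\times10^{-6}$ | 24.56 | $(1.70+5.85)\times10^{-11}$ | 0.12 |
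| BP5 | 255 | 0.563 | 0.667 | $7.96\times10^{-8}$ | $3.6\times10^{-5}$ | 23.75 | $(7.76+0.00)\times10^{-11}$ | 0.12 |

*Table III. Relic abundance from Eqs. (10), (13) and (14). The quantities $\sigma_0$, $\sigma_R$ and $I$ are in ${\rm GeV}^{-2}$.*

The gains depend only weakly on the relic calculation, because $Z'\to SP$ is now the dominant decay. Even a factor of two in $\Omega h^2$ can be absorbed by a shift of $\bar m$ that changes $\sigma_{SP}$ by about 5%.

For BP1 and BP2 with $\Delta\simeq3.6$ GeV, our formulas give $\Omega h^2\simeq0.4$ and $1.5$, rather than the value 0.1 reported in Ref. [11]. We have not identified the origin of this difference. Removing the excess would move those points closer to threshold and lower their $\sigma_{SP}$. Using the published cross sections as the baseline is therefore conservative.

Two further LHC searches are relevant. Neither was applied in Ref. [11], and we have not recast them.

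- **Ditau resonances with $b$-tagged jets** [18]. These may give a stronger bound than the one adopted above, which would affect the $q=1$ points first. The ditau rates of BP4 and BP5 are 6.5 and 3.3 times smaller than those of BP1 and BP2. Moreover, at fixed $qg$ and masses with $R\gg C$, Eq. (4) gives $\sigma_{SP}\propto\sqrt{\sigma_{\tau\tau}}$, so the signal falls slowly as the bound tightens.
- **$b$ jets with missing momentum** [19,20]. The ATLAS limit for a spin-0 mediator of 500 GeV is about $300\times1.5\ {\rm fb}=0.45$ pb [20]. Our points lie below this value by factors of 2 to 6. This is only a guide, since the efficiency depends on the mass and spin of the mediator. Existing data may be sensitive to BP4 and BP5.

The constraints of Ref. [11] alone would also allow a hundredfold gain at $M=351$ GeV. The point $q=11$, $g=0.14$, $\bar m=128$ GeV has $\Omega h^2\simeq0.12$, $\sigma_{\tau\tau}=57$ fb and $\sigma_{SP}=1.1$ pb at 13 TeV. We do not adopt it, because the missing momentum search probably excludes it.

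## IV. Prospect for MATHUSLA

The MATHUSLA40 decay volume lies 82–93 m above the collision point and 70–110 m from it along the beam. It is 40 m wide and centered on the beam line [2], so its volume is $V=17600\ {\rm m}^3$. We write $z$ for the coordinate along the beam, $r_T$ for the distance from the beam, and $r^2=r_T^2+z^2$.

At leading order the $Z'$ has no transverse momentum, and we denote its normalized rapidity distribution by $f(y)$. In the $Z'$ frame, $P$ has momentum $u\,m_P$, where $u=\beta M/2m_P$. Its angular distribution is $\frac34\sin^2\theta\,d\cos\theta$, and its rapidity $y_*$ satisfies $\tanh y_*=u\cos\theta/\sqrt{1+u^2}$.

A particle emitted at the angle $\theta$ has $p_T=m_Pu\sin\theta$. To reach the point $(r_T,z)$, it must have laboratory rapidity $y_P$ and Lorentz factor $\gamma$ given by

$$
\sinh y_P=\frac{z}{r_T}\,\frac{u\sin\theta}{\sqrt{1+u^2\sin^2\theta}},\qquad \gamma^2=1+u^2\sin^2\theta\,\frac{r^2}{r_T^2}.
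$$

Its decay probability per unit length is $e^{-r/\ell}/\ell$, with $\ell=c\tau\,p/m_P$. In terms of the pseudorapidity $\eta$, we have $d^3x=r_T^2\,dr\,d\eta\,d\varphi$, and $dy_P/d\eta=p/E$ at fixed $p_T$. The probability of decaying in the volume is therefore

$$
\mathcal A=\frac{V}{2\pi c\tau}\left\langle\frac{f(y_P-y_*)}{r_T^2\,\gamma}\exp\left(-\frac{r_T}{u\,c\tau\sin\theta}\right)\right\rangle.\tag{16}
$$

The brackets denote independent averages over the volume and over the angular distribution.

We model $f$ as a Gaussian of width $\sigma_y$. A sea distribution $xb(x)\propto x^{-a}(1-x)^{10}$ suggests $\sigma_y\approx1.1$ for $M=351$ GeV and $0.8$ for $M=850$ GeV. We allow the whole range $0.7\leq\sigma_y\leq1.5$.

**Lower bound.** The angular averages are

$$
\langle1/\sin\theta\rangle=3\pi/8,\qquad\langle\sin^2\theta\rangle=4/5,\qquad\langle\cos^2\theta\rangle=1/5.
$$

For the volume, $r_0^2\equiv\langle r_T^2\rangle=(88.3\ {\rm m})^2$ and $\langle z^2\rangle=8233\ {\rm m}^2$. The relative variance of $r_T^2$ is only 0.0053, which gives $\langle z^2/r_T^2\rangle<1.07$ and $\langle r_T^{-3}\rangle<1.02\,r_0^{-3}$.

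We apply Jensen's inequality, $\langle e^X\rangle\geq e^{\langle X\rangle}$, to the integrand of Eq. (16) and bound each term of its logarithm:

1. By concavity, $\langle\ln r_T^2\rangle\leq\ln r_0^2$ and $\langle r_T/\sin\theta\rangle\leq3\pi r_0/8=104$ m.
2. Likewise, $\langle\ln\gamma^2\rangle\leq\ln(1+\frac45\times2.07\,u^2)$.
3. Under $\cos\theta\to-\cos\theta$, $y_P$ is even and $y_*$ is odd. Hence $\langle(y_P-y_*)^2\rangle=\langle y_P^2\rangle+\langle y_*^2\rangle$.
4. The functions ${\rm arsinh}^2\sqrt t$ and $t/(1+t)$ are increasing and concave, which bounds $\langle y_P^2\rangle$. Convexity of ${\rm artanh}$ on $[0,1)$ gives $|y_*|\leq|\cos\theta|\,{\rm arsinh}\,u$.

The last two steps give $\langle(y_P-y_*)^2\rangle\leq Y^2$, where

$$
Y^2={\rm arsinh}^2\sqrt{\frac{0.856\,u^2}{1+0.8\,u^2}}+\frac15\,{\rm arsinh}^2u.
$$

Since $V/2\pi r_0^2=0.359$ m, we obtain

$$
\mathcal A\geq\frac{0.359\ {\rm m}}{c\tau}\;\frac{\exp[-104\ {\rm m}/(u\,c\tau)]}{\sqrt{1+1.66\,u^2}}\;\frac{e^{-Y^2/2\sigma_y^2}}{\sqrt{2\pi}\,\sigma_y}.\tag{17}
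$$

The last factor has a single maximum as a function of $\sigma_y$. Its minimum $f_{\min}$ over the allowed range is therefore at an endpoint.

**Upper bound.** In Eq. (16) we use $f\leq1/(0.7\sqrt{2\pi})$, together with $te^{-t}\leq1/e$ for $t=r_T/(u\,c\tau\sin\theta)$. The remaining factor $u\sin\theta/\gamma$ increases with $\sin\theta$, and $r^2/r_T^2\geq1.54$ throughout the volume. Thus, for every lifetime,

$$
\mathcal A\leq8.7\times10^{-4}\,\frac{u}{\sqrt{1+1.54\,u^2}}.\tag{18}
$$

Table IV gives the number of decays, $N=\sigma_{SP}\mathcal A\times3\ {\rm ab}^{-1}$, at 14 TeV.

| | $u$ | $c\tau$ [m] | $Y^2$ | $f_{\min}$ | lower bound on $\mathcal A$ | $N$ |
|---|---|---|---|---|---|---|
| BP1 [11] | 0.607 | optimized | 0.29 | 0.249 | $1.5\times10^{-4}$ | 5.8–16 |
| BP2 [11] | 0.683 | optimized | 0.35 | 0.246 | $1.6\times10^{-4}$ | 0.43–1.2 |
| BP3 | 2.53 | 42 | 1.26 | 0.157 | $1.5\times10^{-4}$ | 41–180 |
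| BP4 | 0.648 | 174 | 0.32 | 0.248 | $1.6\times10^{-4}$ | 130–370 |
| BP5 | 1.33 | 83 | 0.77 | 0.224 | $1.9\times10^{-4}$ | 53–170 |

*Table IV. Decays in MATHUSLA40, from Eqs. (17) and (18). The lifetimes of the new points follow from Eqs. (8) and (9). For BP1 and BP2 we set $m_P=m_S$ in $u$, which matches their published cross sections, and choose $c\tau$ to maximize Eq. (17).*

The collaboration defines its idealized reach by four decays [2]. BP2 falls short of this for every lifetime, and BP1 exceeds it by at most a factor of about four. Each new point exceeds it by at least a factor of ten.

This conclusion does not require a precise lifetime. A factor of two in the width of $P$ lowers the bound (17) by less than 25%. The bound stays above four decays for $c\tau$ between about 25 m and 14 km at BP4, and between about 15 m and 2.7 km at BP5.

We can also check that the leptons are not too soft. The dilepton branching ratios of BP4 and BP5 are about 0.21 and 0.24. For massless leptons, the rest-frame energy fraction $\zeta=E/\Delta$ has the distribution $30\zeta^2(1-\zeta)^2$ (Appendix B), so ${\rm Prob}(\zeta<\zeta_0)\leq10\zeta_0^3$. For a parent of velocity $v_P$, the isotropic average of $[\gamma(1+v_P\cos\vartheta)]^{-3}$ equals $\gamma$. Hence

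$$
{\rm Prob}(\text{either lepton has }E_{\rm lab}<E_0)\leq20\,\gamma\,(E_0/\Delta)^3.\tag{19}
$$

Inside the volume, $\gamma^2\leq1+2.8u^2$. For the track threshold of 200 MeV used in Ref. [21], the loss is at most 3% at BP4 and 10% at BP5.

Table IV counts decays rather than reconstructed vertices. Four reconstructed events require overall efficiencies of about 10%, 3% and 8% at BP3, BP4 and BP5. For comparison, Ref. [21] found geometric efficiencies of 10–40% for low-multiplicity decays with missing energy in the 100 m design. The actual efficiency and backgrounds for these soft vertices require a detector study.

## V. Summary

We have increased the predicted MATHUSLA signal of third-generation inelastic DM while keeping the thermal abundance and the ditau bound of Ref. [11]. In the original model, freeze-out through the Higgs resonance raises the cross section by a factor of 7, close to the maximum possible for unit charge. A DM charge of 11 raises it by factors of 22 and 104 at $m_{Z'}=351$ GeV and 850 GeV, with smaller ditau rates. At these two points, loop-induced currents give visible decays with $c\tau\sim100$ m for splittings of 1.6–2 GeV, well below the ditau threshold.

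At leading order and for the stated range of rapidity distributions, the new points give at least 41, 130 and 53 decays in MATHUSLA40. The earlier benchmarks give at most 16 and 1.2. In particular, an 850 GeV mediator, whose earlier benchmark is out of reach of the reduced detector, comes within reach for thermal DM near 250 GeV. A recast of the $b$-tagged LHC searches and a detector simulation remain to be done.

## Appendix A: An extension of the scalar sector

The operator with $q=11$ in Eq. (1) can be generated by a chain of heavy fields, in the spirit of Ref. [22]. We add parity-even SM singlets $\chi_6$, $\chi_{10}$ and $\chi_{22}$, labeled by their charges, with

$$
V\supset M_\chi^2\sum_k|\chi_k|^2-\left[\lambda'\left(\chi_6^\dagger\phi_2^3+\chi_{10}^\dagger\chi_6\phi_2^2+\chi_{22}^\dagger\chi_{10}^2\phi_2\right)+A\,\chi_{22}^\dagger\phi_1^2+{\rm h.c.}\right].
$$

To leading order in $\delta=\lambda'\langle\phi_2\rangle^2/M_\chi^2$, the induced expectation values are

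$$
\langle\chi_6\rangle=\delta\langle\phi_2\rangle,\qquad\langle\chi_{10}\rangle=\delta^2\langle\phi_2\rangle,\qquad\langle\chi_{22}\rangle=\delta^5\langle\phi_2\rangle.
$$

The three quartic terms fix three of the four phases, and the $Z'$ absorbs the fourth. No Goldstone boson remains. The masses are

$$
m_P^2-m_S^2=4A\delta^5\langle\phi_2\rangle,\qquad M^2\simeq2g^2\langle\phi_2\rangle^2(4+36\delta^2+100\delta^4).
$$

For $\delta\simeq0.2$, BP4 and BP5 require $A\simeq0.3$ TeV and $0.65$ TeV. For $\lambda'\sim1$ the new scalars have masses of 2–3 TeV and do not affect the main text.

Above $M_\chi$ the coupling runs as $dg/d\ln\mu\simeq254\,g^3/16\pi^2$. BP4 remains perturbative up to the Planck scale. For BP5 the Landau pole lies near $100\,M_\chi$, so the extension is an effective theory below that scale.

## Appendix B: The decay rate of $P$

The amplitude for $P(p)\to S(p')X$ is $G\,(p+p')_\mu\langle X|J^\mu|0\rangle$. With $k=p-p'$ and $s=k^2$, define the spectral functions by

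$$
\sum_X\int d\Phi_X\,\langle0|J^\mu|X\rangle\langle X|J^\nu|0\rangle=\frac{1}{6\pi}\left[(k^\mu k^\nu-sg^{\mu\nu})\rho_1(s)+k^\mu k^\nu\rho_0(s)\right].
$$

In the rest frame of $P$, contracting the two tensors with $(p+p')_\mu(p+p')_\nu$ gives $4m_P^2|\mathbf k|^2$ and $4\bar m^2\Delta^2$. The remaining phase space is $(ds/2\pi)\,|\mathbf k|/4\pi m_P$, where

$$
|\mathbf k|=\frac{\sqrt{(\Delta^2-s)(4\bar m^2-s)}}{2m_P}\simeq\frac{\bar m}{m_P}\sqrt{\Delta^2-s}.
$$

Including the flux factor $1/2m_P$, we obtain

$$
\Gamma=\frac{G^2}{24\pi^3}\left(\frac{\bar m}{m_P}\right)^3\int^{\Delta^2}ds\,\sqrt{\Delta^2-s}\,\left[(\Delta^2-s)\rho_1+\Delta^2\rho_0\right].\tag{B1}
$$

A fermion with vector and axial couplings $c_V$, $c_A$ and velocity $\beta_f=\sqrt{1-4m_f^2/s}$ contributes

$$
\rho_1=N_c\left[\tfrac12c_V^2\beta_f(3-\beta_f^2)+c_A^2\beta_f^3\right],\qquad\rho_0=\tfrac32N_c\,c_A^2\beta_f(1-\beta_f^2).
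$$

For light fermions $\rho_1$ is constant, and the integral in Eq. (B1) equals $2\Delta^5\rho_1/5$. Electrons and muons give $2\epsilon_V^2$. The $u$, $d$ and $s$ quarks give $9\epsilon_A^2$ from the axial current and $2\epsilon_V^2$ from the vector current. QCD corrections raise the latter to about $2.3\,\epsilon_V^2$. The sum yields Eq. (8).

For the tau, $c_V=c_A=1/2$. Near threshold the term $\rho_0\simeq\frac38\sqrt{s-4m_\tau^2}/\Delta$ dominates. Equation (9) then follows from

$$
\int_{4m_\tau^2}^{\Delta^2}ds\,\sqrt{(\Delta^2-s)(s-4m_\tau^2)}=\frac{\pi}{8}\left(\Delta^2-4m_\tau^2\right)^2.
$$

Finally, for $\Delta\ll m_P$ only $J^0$ contributes. For massless leptons the squared amplitude is proportional to $E_1E_2(1+\cos\theta_{12})$, with $E_1+E_2=\Delta$. Phase space supplies another factor $E_1E_2$, which gives the energy distribution used in Eq. (19).
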